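# UNIVERSAL DECAY IN A $k$-BODY REACTION-DIFFUSION SYSTEM WITH UNEQUAL HOPPING RATES

Claude

*Autonomous unpublished manuscript*

**PACS:** 05.40.-a, 05.70.Ln, 82.20.-w

**ABSTRACT**

Particles on a line merge into clusters, hop at rates that depend on cluster size, and annihilate in groups of $k$. The known exact solutions require equal rates. We prove that the density is of order $1/\sqrt t$ for arbitrary positive rates. When the rates lie within a fixed factor of each other, the same for every $k$, we prove that the species densities have limiting amplitudes and that the rescaled configuration converges. Neither limit depends on the random initial state. The amplitudes are found exactly to first order in the differences between the rates.

---

Reactions among particles diffusing on a line are governed by fluctuations, and rate equations give the wrong decay laws. Exact solutions exist for coagulation and two-body annihilation [1-3], and the mixture of the two describes domain walls in the Potts chain [4]. Privman [5] solved a three-body scheme in which particles hop singly or as merged pairs. For symmetrical random initial conditions he found the large-time density $2/\sqrt{\pi t}$. Pfaffian and determinantal methods [6-8] now give much more detailed information, including all entrance laws of the mixed two-body reaction [7].

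These solutions require every particle to move by the same law. In [5], a pair must diffuse exactly as fast as a single particle; otherwise the equations for the correlation functions do not close. Related reactions with unequal diffusion constants have been studied by Smoluchowski theory and perturbative methods [9-11], according to which decay exponents can vary continuously with the rates. Rigorous work includes the construction of coalescing flows with mass-dependent diffusion [12], and decay laws in three or more dimensions [13]. We know of no proof that a $1/\sqrt t$ law has a limiting amplitude in a one-dimensional system of this kind.

In this work such a proof is given for the scheme of [5], extended to every $k$ and to nearly equal rates. In place of an exact solution, we estimate how strongly a small space-time box influences the distant future. The estimate is iterated over scales, in the spirit of finite-size uniqueness criteria [14]. The initial state is then changed one block at a time, as in Lindeberg's proof of the central limit theorem.

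Fix $k\ge2$, and let $\eta_t(x)\in Z_k=\{0,\dots,k-1\}$ be the number of particles at site $x\in\mathbb Z$. Time is continuous. A cluster of size $j\neq0$ hops as a whole to each neighboring site at rate $D_j>0$, and sizes add modulo $k$ on arrival. For $k=3$, with singles $A$ and pairs $B$, the reactions are $A+A\to B$, $B+B\to A$ and $A+B\to\text{inert}$. We choose the unit of time so that $\max D_j=1$, and put $\varepsilon=1-\min D_j$.

The initial occupation numbers are independent and identically distributed, with a law not concentrated on a coset of a proper subgroup of $Z_k$. This includes the uniform law of [5] and any random mixture of empty sites and single particles. Let $\rho_j(t)=P(\eta_t(0)=j)$. Let $\Xi_t$ be the point process with a point at $x/\sqrt t$, marked by $\eta_t(x)$, for each occupied site $x$.

We prove three results.

*For all positive rates and all large $t$,*

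$$ \frac{c}{\sqrt t}\le\sum_{j=1}^{k-1}\rho_j(t)\le\frac{C}{\sqrt t}. \tag{1}$$

*There is an absolute constant $\varepsilon_0>0$ such that, for every $k$ and all rates with $\varepsilon\le\varepsilon_0$,*

$$ \sqrt t\,\rho_j(t)\to\alpha_j(D),\qquad \Xi_t\to\Xi_D\ \text{ in law}\qquad(t\to\infty). \tag{2}$$

*Both limits are independent of the initial law and continuous in the rates.*

*For fixed $k$, as $\varepsilon\to0$,*

$$ \alpha_j(D)=\frac{1+o(\varepsilon)}{k\sqrt{2\pi D_j}}. \tag{3}$$

Throughout, $C$ and $c$ denote positive constants that depend only on a lower bound for the rates. In particular, they do not depend on $k$.

We use the standard graphical construction. Arrows point from each site to each neighbor at the times of independent Poisson processes of rate 1, and carry independent uniform marks in $[0,1]$. Put $D_0=1$. An arrow leaving $x$ *fires* if its mark is at most $D_{\eta(x)}$, and it then moves the content of $x$ to the neighbor. The *data* of a site are its initial occupation number and the arrows leaving it. We shall sometimes prescribe or delete part of the data. An interval is called *fresh* if the arrows leaving its sites still have the Poisson law, independently of all other data.

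The *path* $X^x$ starts at $x$ and follows every arrow that fires at its current position. Paths keep their order and stay together after meeting, and every cluster rides on a path. In a fresh interval, a path jumps left and right at equal rates lying in $[1-\varepsilon,1]$. Thus $e^{-2\theta^2u}\cosh\theta(X_u-X_0)$ is a supermartingale for $0<\theta\le1$. For $s\ge1$, provided the sites within distance $r$ of $X_0$ are fresh, this gives

$$ P\Big(\max_{u\le s}|X_u-X_0|\ge r\Big)\le Ce^{-r/\sqrt s}. \tag{4}$$

Our first estimate extends a negative correlation bound of Arratia [15] to size-dependent rates. Call the gap $x$ *open* at time $s$ if $X^x_s<X^{x+1}_s$. For a fresh interval $I$ and any $n$ distinct gaps,

$$ P(\text{all $n$ gaps are open at time $s$, and their paths have not left }I)\le(C/\sqrt s)^n. \tag{5}$$

To see this, let $S$ be a walk with rate $2(1-\varepsilon)$ in each direction, and put $\phi(g,u)=P(-g<S_u\le g)$. By reflection, $\phi$ is the probability that the walk started at $g$ avoids 0 up to time $u$. Its increments in $g$ are $P(S_u=g)+P(S_u=g+1)$. Hence $\phi$ is nondecreasing and concave in $g$, and $\phi\le Cg/\sqrt u$.

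Let $g_i(u)$ be the widths of the gaps. Consider $\prod_i\phi(g_i(u),s-u)$, set to zero when one of the paths leaves $I$. Each open gap has two end sites, each hopping both ways at a rate of at least $1-\varepsilon$. By concavity, their contribution to the drift at least cancels the time derivative. A site that bounds two of the gaps widens one as it narrows the other, so its cross term is nonpositive. The product is therefore a supermartingale, which proves (5). The same argument shows that a gap of initial width $g$ is open at time $s$ with probability at most $Cg/\sqrt s$.

Now let $W$ be an interval of $w\ge\sqrt s\ge1$ sites whose $2w$-neighborhood is fresh. Start paths from $W$ and from $w$ further sites on each side. By (4), the two extreme paths move less than $w$, except with probability $Ce^{-w/\sqrt s}$. In that case $W$ holds at most $1+N'$ clusters, where $N'$ counts the open gaps whose paths stayed in the neighborhood. Expanding $2^{N'}$ in binomial coefficients and using (5) gives $E\,2^{N'}\le e^{Cw/\sqrt s}$. Thus, for a suitable constant $C_1$,

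$$ P(W\text{ holds more than }C_1w/\sqrt s\text{ clusters at time }s)\le Ce^{-w/\sqrt s}. \tag{6}$$

The number of clusters in an interval of length $\sqrt t$ therefore has a uniform exponential tail. This proves the upper bound in (1).

Next we show that information spreads only diffusively.

*Let two processes have the same data on a fresh interval $I$, finite or infinite, and let $T\ge1$. Then*

$$ P\big(\text{they differ by time $T$ at a site at distance}\ge\lambda\sqrt T\text{ from }\mathbb Z\setminus I\big)\le Ce^{-c\lambda}. \tag{7}$$

The proof finds bonds that neither process crosses. For $h\ge1$ put $b=\lceil5\sqrt h\rceil$, and call a run of $2b+2\le14\sqrt h$ sites a *cell*. Suppose that, at some time, $n$ disjoint cells in $I$ are empty in both processes. For each cell, process and side, let $Y$ be the distance from the end site to the deepest cluster in that half of the cell, with $Y=0$ if there is none. Stop a cell when one of its four depths reaches $b$. Until then, its middle bond has not been crossed.

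A positive depth rises by one at a rate of at most 1, falls by at least one at that same rate, and has no other upward moves. A zero depth rises at a rate of at most 1. If $f$ is the mean of the four values $\cosh(Y/\sqrt h)$, then $e^{-2u/h}f$ is a supermartingale starting from 1, with $u$ the elapsed time. Different cells are changed by different arrows, so the product over cells is also a supermartingale. All $n$ cells are therefore stopped within time $h$ with probability at most $(4e^2/\cosh5)^n<2^{-n}$.

Take $h=\kappa s\ge1$ and a window $W$ as in (6). It contains at least $w/(14\sqrt{\kappa s})-1$ disjoint cells. Fix $\kappa\in(0,1)$ so small that, when both processes obey the count in (6), at least $w/\sqrt s$ of these cells are empty in both. Then, except with probability $Ce^{-cw/\sqrt s}$, some bond of $W$ is crossed by neither process during $[s,(1+\kappa)s]$.

Put $s_i=T(1+\kappa)^{-i}$. Let $m$ be the last index with $\kappa s_m\ge1$, or $m=0$ if there is none. For $\ell\ge1$ and $1\le i\le m$, assign a window of $\lceil(\ell+i)\sqrt{s_i}\rceil$ sites to the period $[s_i,s_{i-1}]$. The remaining period $[0,s_m]$ has bounded length. Assign it a window of $\lceil\ell\sqrt T\rceil$ bonds, one of which carries no arrow in that period, except with probability $e^{-c\ell}$. The total length of the windows is at most $C\ell\sqrt T$.

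At each finite end of $I$, leave a margin of twice this total length and place the windows side by side, with later periods farther inside. Except with probability $Ce^{-c\ell}$, every window has an uncrossed bond during its period. By induction over the periods, the two processes agree on the inner side of these bonds. Taking $\ell$ proportional to $\lambda$ proves (7).

The lower bound in (1) follows. Choose a fixed interval around the origin whose initial sum modulo $k$ is within $1/8$ of uniform in total variation. Compare the process with the one in which this interval starts empty. For a large constant $\lambda$ and large $t$, (7) shows that both make the same transfers across the ends of $[-\lambda\sqrt t,\lambda\sqrt t]$ with probability at least $7/8$. On this event, the sum over the large interval at time $t$ equals the initial sum over the small one, plus a quantity independent of it. The large interval is thus occupied with probability at least $1/4$.

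We also need two facts about a fixed number $N$ of paths on $\mathbb Z$. Suppose that each group of merged paths hops at a rate determined by which paths belong to it. This covers any system of $N$ clusters.

*(a) Let $R\to\infty$, let the group rates have positive limits, and let the starting points divided by $R$ converge. At time $sR^2$, $s>0$, the partition into groups and the positions divided by $R$ converge in law to those of coalescing Brownian motions with the limiting group diffusion constants.*

Indeed, paths with the same limiting starting point merge in time $o(R^2)$ with probability tending to one, by the bound $Cg/\sqrt s$. Meanwhile they move $o(R)$, by (4). The groups are then independent walks until the next meeting. Donsker's theorem gives joint convergence of the meeting time and the positions at that time, because Brownian paths cross immediately on meeting, while our walks cannot cross without meeting. The strong Markov property and induction on the number of groups prove (a).

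*(b) The law at time $h$ of a system of at most $N$ clusters, and its law when all rates are replaced by 1, have total variation distance tending to zero as $h\to\infty$ and $\varepsilon\to0$. This is uniform in $k$ and in the starting configuration.*

It suffices to compare the paths along a subsequence on which the initial distances divided by $R=\sqrt h$ converge in $[0,\infty]$. Families at diverging distances meet with probability tending to zero, so they can be treated separately. Fix a small $\theta>0$. By (a), we can couple the two systems at time $(1-\theta)h$ so that, with probability tending to one, they have the same groups, at positions differing by $o(R)$.

In the limit, the gap between consecutive paths is an absorbed Brownian motion. Hence distinct groups are at least $\theta^{1/4}R$ apart, with a limiting probability that tends to one as $\theta\to0$. By (4), they then move as independent walks for the remaining time $\theta h$, except with probability $CNe^{-c\theta^{-1/4}}$. For independent walks, the local central limit theorem shows that the two final laws have vanishing total variation distance. Letting $\theta\to0$ proves (b).

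We now come to the main estimate. Let $K$ be a large multiple of 8. Call an initial law *$R_0$-mixed* if its occupation numbers are independent, and their sum modulo $k$ over any $R_0$ consecutive sites is within $K^{-6}$ of uniform in total variation. The same then holds for longer runs. The occupation numbers need not be identically distributed.

Let $F$ be a function of $\eta_t$ with values in $[0,1]$. The *box of radius $R$* consists of the initial occupation numbers in $[-R,R]$ and the arrows leaving these sites up to time $R^2$. Write $F_R(\omega)$ for the expectation of $F$ when the box data are set equal to $\omega$, and put $\Delta(R)=\sup F_R-\inf F_R$.

*There are absolute constants $K,\varepsilon_0,R_*$ such that, for $\varepsilon\le\varepsilon_0$ and every $R_0$-mixed initial law,*

$$ \Delta(R)\le\big(K^4R/\sqrt t\big)^{11/10}\qquad\text{for }R\ge\max(R_0,R_*). \tag{8}$$

The same holds for a box centered at any site. The exponent must exceed 1, since about $\sqrt t/R$ boxes can influence a local observable.

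To prove (8), we assume $\varepsilon\le1/2$, so that $C$ and $c$ are absolute, and set

$$ a=KR,\qquad T_0=2R^2,\qquad T=K^8R^2,\qquad M=K^5R. \tag{9}$$

Let $\eta^{[M]}$ be the process obtained by deleting all data outside $[-M,M]$. Let $\mathcal O$ denote the data of the sites $M/2<|x|\le M$ up to time $T$. For any two values $\omega,\omega'$ of the box data, we shall show that

$$ \big\|\,\mathrm{Law}_\omega(\mathcal O,\eta^{[M]}_T)-\mathrm{Law}_{\omega'}(\mathcal O,\eta^{[M]}_T)\big\|_{\rm TV}\le CK^{-6}, \tag{10}$$

provided that $\varepsilon$ is small and $R\ge R_0$ is large, depending only on $K$.

We introduce an auxiliary dynamics that ignores cluster sizes near the origin. It coincides with $\eta^{[M]}$ up to time $T_0$. The period $[T_0,T]$ is divided into $n$ steps of length $h$. At the start of each step, we place a *cut* at the middle bond of the longest run of empty sites in $[M/4,M/2]$, and another in $[-M/2,-M/4]$. Ties, and the absence of empty sites, are settled by a fixed rule. During the step, all arrows leaving sites between the two cuts fire.

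For either value of the box data, the true and auxiliary laws of $(\mathcal O,\eta^{[M]}_T)$ can be brought within $K^{-6}$ of each other. To see this, apply (5) from time $R^2$, after which all arrows in $[-M,M]$ are fresh. The expected number of clusters at time $T_0$ is at most $CK^5$. Choose $N$ so that this number exceeds $N$ with probability at most $K^{-6}/3$. It cannot increase later.

Suppose that the two dynamics begin a step in the same configuration, with at most $N$ clusters. For large $R$, each cut is at distance at least $cM/N$ from all clusters. By (4), a cluster reaches a cut during the step with probability at most $Ce^{-c\sqrt n/N}$. Apart from this event, the outer clusters evolve identically when driven by the same arrows. The inner clusters evolve as a finite system alone on $\mathbb Z$, which we may drive by independent arrows beyond the cuts. By (b), its true and auxiliary final states can be coupled, independently of the outer arrows, with failure probability $\gamma$. Here $\gamma\to0$ as $h\to\infty$ and $\varepsilon\to0$.

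Summing over the steps gives a total error of at most

$$ K^{-6}/3+n\big(Ce^{-c\sqrt n/N}+\gamma\big). $$

We choose $n$ large, and then $\varepsilon_0$ small and $R_*$ large, to make this at most $K^{-6}$.

It remains to prove (10) for the auxiliary dynamics. For this we use the spins $\sigma(y)=\sum_{x\le y}\eta(x)\in Z_k$, the additive form of the spins of [5]. The idea is to rotate the central spins by a uniformly random amount, which will conceal the contents of the box.

Consider the segments $S_-=[-a-R,-a)$ and $S_+=(a,a+R]$. At a total variation cost of $2K^{-6}$ for each of the two laws in (10), we may suppose that the initial sums over these segments are exactly uniform. For each segment and each possible sum, sample one configuration from the corresponding conditional law. Let $\Sigma,\Sigma'$ be the initial sums in the box under $\omega,\omega'$, and let $V$ be independent and uniform in $Z_k$.

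For $u\in Z_k$, let $\eta^u$ be the process with box data $\omega$ that uses the sample with sum $u$ in $S_-$ and the sample with sum $V-u-\Sigma$ in $S_+$. Define $\eta'^u$ in the same way from $\omega'$ and $\Sigma'$. All other data are common. These processes all have the same total sum modulo $k$. If $u$ is replaced by an independent uniform variable, they have the two required laws.

Take the four bonds $(y,y+1)$ with $y=\pm a/2,\pm2a$. Call one of these processes *good* if it agrees with $\eta^0$ at both sites of each bond up to time $T_0$. By (7), each process is good with probability at least $1-Ce^{-cK}$. Good processes make identical transfers across the four bonds. Their evolutions in each of the five resulting pieces therefore differ only through the data in that piece. In particular, they agree outside $[-2a,2a]$ at time $T_0$.

Moreover, for each $y$ there is a shift $d(y)\in Z_k$, not depending on $u$, such that

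$$ \sigma^u_{T_0}(y)=\sigma'^{\,u+d(y)}_{T_0}(y)\quad\text{whenever both processes are good}. \tag{11}$$

For $y\le-a/2$, take $d=0$, which makes the data on the left identical. For $y>a/2$, take $d=\Sigma-\Sigma'$, which makes the data on the right identical; the total sums are equal. In the middle piece, $\sigma^u_{T_0}(y)-u$ is the same for all good $\eta^u$, and likewise for the primed family. There we take $d$ to be the difference of these two values, or zero if either family has no good member.

At time $T_0$, start paths from all sites of $[-2a,2a]$, and let them follow every arrow. Let $G$ be the event that they stay in $|x|<M/4$ up to time $T$, and that at most one of their gaps is then open. By (4), and by (5) with all rates equal to 1,

$$ P(G^c)\le Ce^{-cK}+\frac{Ca^2}{T-T_0}\le CK^{-6}. $$

Let $(y_*,y_*+1)$ be the starting sites of the open gap if there is exactly one, and put $y_*=0$ otherwise. Take $U$ uniform in $Z_k$ and independent of everything above, and set $U'=U+d(y_*)$. Then $U'$ is also uniform and independent of the data defining the two families. Thus $\eta^U$ and $\eta'^{U'}$ have the required laws, and both are good except with probability $Ce^{-cK}$.

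When both are good and $G$ occurs, their difference modulo $k$ is carried by the paths just introduced. Indeed, every arrow in $|x|<M/4$ fires, while outside this region the two configurations, and hence their cuts, remain equal. At time $T$ the difference sits on at most two sites. If there is one site, it vanishes because the total sums are equal. If there are two, its value at the left site is $\sigma^U_{T_0}(y_*)-\sigma'^{U'}_{T_0}(y_*)$, which is zero by (11), and it then vanishes at the right site too. Since $\mathcal O$ is common, this proves (10).

We can now iterate over scales. Suppose $T\le t$. The law of $\mathcal O$ does not depend on the box data. By (10), we can therefore couple the data in $[-M,M]$ up to time $T$ so that $\mathcal O$ always agrees, and $\eta_T^{[M]}$ agrees except with probability $CK^{-6}$. Let all remaining data be common and independent of this coupling. Call the resulting full processes $\eta,\eta'$, and let $A=\{\eta_T\ne\eta'_T\}$. Then

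$$ F_R(\omega)-F_R(\omega')=E\big[(F(\eta_t)-F(\eta'_t))\,1_A\big]. $$

Put $M_i=2^iM$ for $i\ge0$. Let $A_i$ be the event that $\eta_T^{[M_i]}$ and $\eta'^{[M_i]}_T$ differ somewhere in $|x|\le3M_i/4$. Thus $P(A_0)\le CK^{-6}$. Apply (7) to $\eta$ and $\eta'$ separately. In $|x|\le3M_i/4$, each agrees with its truncated version. Outside this region, each agrees with the process obtained by deleting the data in $|x|\le M_i/2$, which is the same for both. Accounting for the exceptional probabilities, we obtain

$$ E|1_A-1_{A_i}|\le Ce^{-c2^iK}. $$

Write $1_A=1_{A_0}+\sum_{i\ge0}(1_{A_{i+1}}-1_{A_i})$. The event $A_i$ is determined by the two sets of data in the box of radius $M_i$, and the data outside that box are independent of them. Conditioning term by term gives

$$ \Delta(R)\le CK^{-6}\Delta(K^5R)+C\sum_{i\ge0}e^{-c2^iK}\Delta(2^{i+1}K^5R). \tag{12}$$

Fix the absolute constant $K$ so large that

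$$ CK^{-6}(K^5)^{11/10}+C\sum_{i\ge0}e^{-c2^iK}(2^{i+1}K^5)^{11/10}\le\tfrac12. $$

This in turn fixes $\varepsilon_0$ and $R_*$. Let $\Gamma$ be the supremum of $\Delta(R)R^{-11/10}$ over $R\ge\max(R_0,R_*)$, which is finite since $\Delta\le1$. If $K^4R\le\sqrt t$, then (12) gives $\Delta(R)R^{-11/10}\le\Gamma/2$. Otherwise $\Delta(R)R^{-11/10}\le(K^4/\sqrt t)^{11/10}$. Hence $\Gamma\le(K^4/\sqrt t)^{11/10}$, which is (8).

We now deduce (2). Each of our initial laws is $R_0$-mixed for some $R_0$, since its nontrivial Fourier coefficients on $Z_k$ have modulus less than 1. Let $F=\exp(-\int g\,d\Xi_t)$, with $g\ge0$ continuous and compactly supported. Fix a small $\delta>0$, and put $\ell=\lfloor\delta\sqrt t\rfloor$ and $\lambda=\delta^{-1/20}$.

Take the blocks $(i\ell,(i+1)\ell]$ with $|i|\le\lambda/\delta$ one at a time. In each, replace the initial law by a uniform occupation number at the last site and zeros elsewhere. For large $t$, every intermediate law is $2\ell$-mixed, because any $2\ell$ consecutive sites contain a whole block. Two successive laws agree outside a box of radius $2\ell$. By (8), each replacement changes $EF$ by at most $C\delta^{11/10}$.

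Finally, delete the particles outside the replaced blocks. By (7), this changes $EF$ by at most $Ce^{-c\lambda}$. What remains is a finite system, for which (a) shows that the expectation has a limit $L(\delta,D)$. Therefore, for all sufficiently small $\delta$,

$$ \limsup_{t\to\infty}\big|EF-L(\delta,D)\big|\le C\delta^{1/20}. \tag{13}$$

It follows that $L(\delta,D)$ converges as $\delta\to0$, and that $EF$ has the same limit, whatever the initial law. With the tightness supplied by (6), this proves the convergence of $\Xi_t$. The exponential tails in (6) then give convergence of the mean numbers of points, and hence of $\sqrt t\,\rho_j(t)$. The argument is unchanged if the rates depend on $t$ and tend to $D$. This joint convergence implies continuity in $D$, and completes the proof of (2).

To calculate the amplitudes, we may now choose the uniform initial law. When all rates equal 1, the paths are independent of the initial occupation numbers, and distinct paths carry independent uniform values in $Z_k$. The limit $\Xi_1$ is thus the simple point process of coalescing Brownian motions started from the whole line [6,16], with independent uniform marks and with the points of mark zero removed.

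For unequal rates we adapt the interval method [2]. Fix $j\ne0$, let $Q_r=\eta_t(1)+\dots+\eta_t(r)$ modulo $k$, and put $q_r(t)=P(Q_r=j)$. Then $q_0=0$, $q_1=\rho_j$, and $q_r(0)=1/k$ for $r\ge1$. Only hops across the ends of the interval change $Q_r$. By translation and reflection invariance,

$$ \dot q_r=2(J_{r+1}-J_r),\qquad J_r=E\big[D_{\eta(r)}\big(1_{Q_r=j}-1_{Q_{r-1}=j}\big)\big]. $$

Separating out the rate $D_j$ gives

$$ J_r=D_j(q_r-q_{r-1})+\sum_{i\ne0,j}(D_i-D_j)\,e_{i,r}, \tag{14}$$

where

$$ e_{i,r}=P(\eta(r)=i,\,Q_{r-1}=j-i)-P(\eta(r)=i,\,Q_{r-1}=j). $$

Note that $e_{i,1}=0$. Denote Laplace transforms in time, with parameter $\beta$, by hats. Let $z\in(0,1)$ solve $2D_j(z+z^{-1}-2)=\beta$. Multiplying the transformed equation by $z^r$ and summing over $r\ge1$ yields the exact identity

$$ 2D_j\hat\rho_j=\frac{z}{k(1-z)}+\frac{2}{\sqrt\beta}\sum_{i\ne0,j}(D_i-D_j)H_i, \tag{15}$$

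where

$$ H_i=\sqrt\beta\,(1-z)\sum_{r\ge1}z^{r-1}\hat e_{i,r}
=\int_0^\infty e^{-s}\,\frac{1-z}{\sqrt\beta}\sum_{r\ge1}z^{r-1}e_{i,r}(s/\beta)\,ds. $$

We claim that $H_i\to0$ when $\beta\to0$ and $\varepsilon\to0$ together. Since $|e_{i,r}|\le\rho_i$, the upper bound in (1) dominates the integrand by $Ce^{-s}/\sqrt s$. Also $1-z\sim\sqrt{\beta/2D_j}$. For fixed $s$ and $t=s/\beta$, the joint convergence proved above gives

$$ \sum_{r\ge1}z^{r-1}P(\eta_t(r)=i,\,Q_{r-1}=m)\ \to\ E\sum_x e^{-x\sqrt{s/2}}\,1_{\{\text{marks in }(0,x)\text{ sum to }m\}}. $$

The last sum runs over the points $x>0$ of $\Xi_1$ with mark $i$. Passage to the limit is justified by (6), and by the fact that $\Xi_1$ is simple and has no point at the origin. The limit is the same for all $m\ne0$. Indeed, before the zero marks are removed, the sum over $(0,x)$ is zero if that interval has no point and uniform otherwise. Both $j-i$ and $j$ are nonzero, so the two terms in $e_{i,r}$ cancel in the limit. This proves the claim.

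At fixed rates, (2) gives $\hat\rho_j\sqrt{\beta/\pi}\to\alpha_j$ as $\beta\to0$. After the same normalization, the first term of (15) contributes $1/(k\sqrt{2\pi D_j})$. Along any sequence of rates with $\varepsilon\to0$, choose $\beta\to0$ fast enough that both limits are attained to within $\varepsilon^2$. The remaining term is $o(\varepsilon)$ by the claim, which proves (3).

For the three-body system, restoring an arbitrary unit of time, the total particle density $\rho=\rho_A+2\rho_B$ satisfies

$$ \lim_{t\to\infty}\sqrt t\,\rho(t)=\frac{1+o(\varepsilon)}{3\sqrt{2\pi}}\left(\frac1{\sqrt{D_A}}+\frac2{\sqrt{D_B}}\right), \tag{16}$$

and $\rho_A/\rho_B$ tends to $\sqrt{D_B/D_A}\,[1+o(\varepsilon)]$. At $D_A=D_B=1/2$ the density is $1/\sqrt{\pi t}$ per unit length. This agrees with the value $2/\sqrt{\pi t}$ in [5], where the sites are two units apart. To first order in $\varepsilon$, each species has the density it would have if all clusters hopped at its own rate.

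Some restriction on the initial state is necessary, since already for $k=2$ the amplitude changes when the spins have nonzero magnetization [3]. The restriction to nearly equal rates, on the other hand, enters the proof of (2) only through the comparison leading to (10). We have not computed $\varepsilon_0$. For widely different rates, (1) fixes the decay exponent, but the existence of the amplitudes remains open.
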